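\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\title[Norm microstates and the variational principle]{Block random matrices, norm microstates, and the variational principle for free entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ct}{\chi_{\mathrm{top}}}
\newcommand{\Gt}{\Gamma^{\mathrm{top}}}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
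\newtheorem{rmq}[Th]{Remark}
\newenvironment{pr}{\noindent{\bf Proof. }}{\ \ \ $\square$\medskip}
\long\def\symbolfootnote[#1]#2{\begingroup
\def\thefootnote{\fnsymbol{footnote}}\footnote[#1]{#2}\endgroup}

\begin{document}
\maketitle
\symbolfootnote[0]{{\it MSC 2020 subject classifications.} primary 46L54, secondary 60B20, 60F10}
\symbolfootnote[0]{{\it Key words.} free entropy, free capacity, norm microstates, random matrices, outliers}

\begin{abstract}
We prove that the variational principle for free entropy is false. Voiculescu's topological free entropy, which measures matrices with prescribed operator norms, can be smaller than his free capacity, the supremum of the free entropies of the traces. This happens for two generators of a residually finite dimensional $C^*$-algebra, with both quantities finite and an arbitrarily large gap. The corresponding principle for dimensions fails too. As an application, we give polynomials in two Gaussian matrices for which confining all the eigenvalues to an interval is exponentially harder, at speed $N^2$, than confining all but $o(N)$ of them. In the other direction, we prove the principle for norm constraints on homogeneous polynomials.
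\end{abstract}
\tableofcontents

\section*{Introduction}
In \cite{BG}, Benaych-Georges viewed rectangular matrices as blocks of larger square matrices, and attached a free entropy to families of such blocks. As in Voiculescu's theory \cite{V94}, this entropy is the logarithmic volume of the set of $N\times N$ matrices whose normalized moments are close to prescribed numbers. Normalized moments do not see $o(N)$ singular values, and rectangular matrices show that something is lost there: a $q\times(q+1)$ matrix always has a kernel, although such matrices can be microstates of a unitary between two corners of equal trace. One may still expect that so few singular values cannot matter at the scale $N^2$. Free entropy would then also give the volume of the sets defined by inequalities on operator norms, which are the sets one has to measure in order to study extreme eigenvalues.

The precise form of this expectation comes from \cite{V02}. To self-adjoint generators $a=(a_1,\ldots,a_n)$ of a $C^*$-algebra, Voiculescu associates a topological free entropy $\ct(a)$, defined with the norms of the polynomials in $a$, and a free capacity $\kappa(a)$, the supremum of the free entropy of $a$ over all tracial states. He proves that $\ct(a)\leq\kappa(a)$, with equality for $n=1$. Equality in general would be the free counterpart of the variational principle of topological dynamics. It can only be expected of algebras which have matrix approximations in norm, and for those it has, as far as we know, remained undecided. See \cite{HS} for the associated dimension, and \cite{ELN,Ma} for recent work on norm microstates.

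In this paper, we show that the principle fails as soon as $n=2$, even for algebras with a separating family of finite dimensional representations. For every $K$, we construct a pair $(a,b)$ generating such an algebra with
$$-\infty<\ct(a,b)\leq-K,\qquad \kappa(a,b)\geq-2.$$
We also obtain pairs whose topological free entropy dimension is at most $1+o(1)$, while one of their traces has free entropy dimension $2-o(1)$.

This has a consequence for a polynomial $P$ in independent Gaussian matrices. Deviations of $\|P\|$ above its typical value are studied in \cite{GHR}. Deviations below it occur at speed $N^2$, and for one matrix their rate is found by maximizing free entropy among the laws which satisfy the constraint \cite{DM}. For two matrices, this recipe gives a wrong answer. On the positive side, we prove the variational principle for constraints on homogeneous polynomials, in any number of variables.

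The obstruction behind the examples is again a rectangular matrix with a kernel, but it acts on the space of matrices and no small direct summand can repair it. The obstruction itself is not ours. It is the operator norm form of the argument by compression of a Kazhdan subgroup which led, in 2026, to non-sofic, non-MF and non-hyperlinear groups (see \cite{ALT} and the references therein). We recall it from the work of OpenAI and of Kun and Thom on soficity, and from Eckhardt's non-MF groups, where, to our recollection, the group $G$ below and a hyperlinear trace which is not MF already appear. We include full proofs. Taken alone, this argument only gives algebras without matrix approximations in norm. What we add is a way to keep the offending trace inside an algebra which does have such approximations, and a block construction which converts it into a gap of entropy for two matrices.

Let us also say what is not done here. The equality of microstates and non-microstates entropies has recently been disproved \cite{OAI,Je}, and the main remaining problem of the theory is whether the $\limsup$ in the definition of free entropy is a limit. We do not solve that problem.

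Section 1 contains the definitions. In section 2, we present the obstruction. In section 3, we prove the main theorem, and in section 4 we draw its consequences for Gaussian matrices and for dimensions. Section 5 treats homogeneous constraints.

\section{Definitions}
We write $[k]=\{1,\ldots,k\}$. On the algebra $\M_N$ of complex $N\times N$ matrices, $\tr$ is the normalized trace, $\|\cdot\|$ is the operator norm, and $\|A\|_2=(\tr A^*A)^{1/2}$. The space $\M_N^{sa}$ of self-adjoint matrices carries the Lebesgue measure $\Lambda$ of the scalar product $\Tr AB$. For $E\subset(\M_N^{sa})^n$, put
$$v(E)=\frac1{N^2}\log\Lambda(E)+\frac n2\log N.$$
Two elementary estimates will be used. First,
\begin{equation}\label{ball}
v(\{A\in\M_N^{sa};\ \|A\|_2\leq r\})=\tfrac12\log(2\pi er^2)+o(1).
\end{equation}
Second, consider a random element of $\M_N^{sa}$ whose coordinates in some orthonormal basis are independent Gaussian variables, with arbitrary means and with variances $\sigma_i^2/N$. If it belongs to $E$ with probability at least $1/2$, the upper bound on its density gives
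\begin{equation}\label{gauss}
v(E)\geq\frac1{2N^2}\sum_{i=1}^{N^2}\log(2\pi\sigma_i^2)-\frac{\log2}{N^2}.
\end{equation}
Taking $\sigma_i=r/3$, we see that an operator norm ball of radius $r$ has $v\geq\log r-1$ for $N$ large.

\subsection{Microstates}
Let $\A$ be a unital $C^*$-algebra generated by self-adjoint elements $a=(a_1,\ldots,a_n)$. For a tracial state $\tau$, let $\Gamma_R(a,\tau;N,d,\xi)$ be the set of the $A\in(\M_N^{sa})^n$ with $\|A_j\|\leq R$ whose moments of order at most $d$ are within $\xi$ of those of $a$. The free entropy and the free capacity are
$$\chi(a;\tau)=\inf_{d,\xi}\limsup_{N\to\infty}v(\Gamma_R(a,\tau;N,d,\xi)),\qquad\kappa(a)=\sup_\tau\chi(a;\tau).$$
They do not depend on $R>\max_j\|a_j\|$. When $n=1$ and $a$ has law $\mu$, the $\limsup$ can be replaced by a $\liminf$, and (see \cite{V94,HP})
\begin{equation}\label{onevar}
\chi(a;\tau)=\iint\log|s-t|\,d\mu(s)d\mu(t)+\tfrac34+\tfrac12\log2\pi.
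\end{equation}

We call {\it test} a pair $T=(F,\delta)$, where $0<\delta\leq1$ and $F$ is a finite set of noncommutative polynomials which contains the indeterminates. Define
\begin{align*}
\Gt(a;N,T)&=\{A\in(\M_N^{sa})^n;\ \forall P\in F,\ \big|\|P(A)\|-\|P(a)\|\big|\leq\delta\},\\
\Gamma^+(a;N,T)&=\{A\in(\M_N^{sa})^n;\ \forall P\in F,\ \|P(A)\|\leq\|P(a)\|+\delta\}.
\end{align*}
The topological free entropy is $\ct(a)=\inf_T\limsup_Nv(\Gt(a;N,T))$. By \cite{V02}, $\ct(a)\leq\kappa(a)$.

\subsection{Matricial traces}
Fix a free ultrafilter $\omega$ on the integers. Given sizes $N_i$, let $\Q$ be the quotient of $\prod_i\M_{N_i}$ by the sequences whose operator norm tends to $0$ along $\omega$. It has the trace $\tr_\omega=\lim_\omega\tr$. A trace of $\A$ is called {\it matricial} (or MF) if it is $\tr_\omega\circ\theta$ for some unital $*$-homomorphism $\theta$ from $\A$ to such an algebra.

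Suppose that a property of matrices is not forced by membership in $\Gamma^+(a;N,T)$, whatever the test $T$. Then there are tuples $A^{(i)}$ which violate it and satisfy
\begin{equation}\label{seq}
\limsup_i\|P(A^{(i)})\|\leq\|P(a)\|\quad\textrm{for every polynomial }P.
\end{equation}
In this case, $P(a)\mapsto(P(A^{(i)}))_i$ extends to a unital $*$-homomorphism $\theta:\A\to\Q$.

\subsection{Quasidiagonality and two preliminary lemmas}
A separable unital $C^*$-algebra is {\it quasidiagonal} if it has a sequence of unital completely positive maps to matrix algebras which is asymptotically multiplicative and asymptotically isometric. Residually finite dimensional algebras are quasidiagonal, and the property passes to subalgebras and to matrix algebras over the given one \cite[Chapter 7]{BO}. We shall use the following theorem of Voiculescu \cite{V91b}: {\it if $\B$ is quasidiagonal and there are $*$-homomorphisms $\U\to\B\to\U$ whose composition is homotopic to the identity, then $\U$ is quasidiagonal.}

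The first lemma is a form of a remark of \cite{V02}.

\begin{lem}\label{plus}
If $\A$ is quasidiagonal, then $\ct(a)=\inf_T\limsup_Nv(\Gamma^+(a;N,T))$.
\end{lem}

\begin{pr}
One inequality is clear. Fix $(F,\delta)$. By quasidiagonality, $\Gt(a;N_0,(F,\delta/2))$ contains a tuple $A^0$ for some $N_0$. For every $A\in\Gamma^+(a;N,(F,\delta/2))$, the tuple $A^0\oplus A$ is in $\Gt(a;N_0+N,(F,\delta/2))$. There is $\delta'>0$, independent of $N$, such that it stays in $\Gt(a;N_0+N,(F,\delta))$ when its first $N_0$ rows and columns are changed by at most $\delta'$ in Euclidean norm. These changes fill a ball of dimension $O(N)$, whose volume is at least $e^{-O(N\log N)}$. This gives the other inequality.
\end{pr}

The proof of the second lemma is in the appendix.

\begin{lem}\label{cover}
Let $R,r>0$. The set $\{Y\in\M_N^{sa};\ \|Y\|\leq R,\ \|Y\|_2\leq\xi\}$ is covered by at most $\exp(C_{R,r}\xi^2N^2)$ operator norm balls of radius $r$ with self-adjoint centers.
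\end{lem}

\section{An obstruction which traces do not see}
\subsection{The universal algebra}
Let $H=\Z^3\rtimes SL_3(\Z)$, seen as a group of affine maps of $\mathbb R^3$. It has property (T) \cite[Chapter 1]{BHV}. Let $t$ be the map $y\mapsto2y$, let $G$ be the group generated by $H$ and $t$, and put $\phi(g)=tgt^{-1}$. Then
$$H_l:=\phi^l(H)=2^l\Z^3\rtimes SL_3(\Z)$$
has finite index in $H$ for all $l\geq0$. Fix a translation $\gamma\in H\setminus H_1$.

The group $G$ is presented by $H$, $t$ and the relations $tgt^{-1}=\phi(g)$, $g\in H$. Indeed, these relations reduce any word to the form $t^{-i}gt^j$, and if this affine map is the identity, its determinant gives $i=j$, hence $g=e$.

Reduction modulo odd primes gives finite quotients of $G$. Their regular representations $\lambda_1,\lambda_2,\ldots$ satisfy $\tr\lambda_L(g)\to0$ for $g\neq e$. Let $\B$ be the $C^*$-algebra generated by $\bigoplus_L\lambda_L$. It is residually finite dimensional, and both the trivial and the regular representations of $G$ extend to it.

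Let $\U$ be the universal unital $C^*$-algebra generated by
\begin{itemize}
\item a unital homomorphic image of $\B$,
\item a self-adjoint contraction $z$ which commutes with $H$,
\item self-adjoint contractions $s_j,s'_j$ and contractions $w_{ij}$ ($i,j\geq1$), with no relation.
\end{itemize}

\begin{lem}\label{qd}
$\U$ is quasidiagonal.
\end{lem}

\begin{pr}
For $u\in[0,1]$, fix $\B$ and multiply $z$ and all the $s_j,s'_j,w_{ij}$ by $u$. This defines a pointwise continuous path of endomorphisms of $\U$. It is the identity at $u=1$, and it factors through $\B$ at $u=0$. Voiculescu's theorem applies.
\end{pr}

Take a finite generating set of $H$ and add $t$ to it. Let $x=(x_1,\ldots,x_m)$ be the tuple of self-adjoint contractions of $\U$ made of the real and imaginary parts of these generators, and of $x_m=z$. For $g\in G$, choose a polynomial $U_g$ with $U_g(x)=g$. With $X_m$ the last indeterminate, define the self-adjoint polynomial
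$$c=U_{\gamma t}X_mU_{\gamma t}^*-U_tX_mU_t^*,\qquad\textrm{so that}\quad c(x)=\gamma(tzt^{-1})\gamma^{-1}-tzt^{-1}.$$

\subsection{Approximations in operator norm}

\begin{propo}\label{obs}
For every $\eta>0$, there is a test $T_0$ such that $\|c(A)\|_2\leq\eta$ for all $N$ and all $A\in\Gamma^+(x;N,T_0)$.
\end{propo}

\begin{pr}
Otherwise, there are tuples $A^{(i)}$, of sizes $N_i$, which satisfy (\ref{seq}) for $x$ and $\|c(A^{(i)})\|_2>\eta$.

{\it Step I.} Put $u_g^{(i)}=U_g(A^{(i)})$. The polynomials $U_gU_h-U_{gh}$, $U_g^*-U_{g^{-1}}$ and $U_e-1$ vanish at $x$, so their values at $A^{(i)}$ tend to zero in operator norm. Let $\mathcal H_i$ be the Hilbert space $(\M_{N_i},\|\cdot\|_2)$, and let $\Ad u$ be the operator $Y\mapsto uYu^*$ on it. We have $(\Ad u)^*=\Ad u^*$ and
$$\|\Ad u-\Ad u'\|\leq(\|u\|+\|u'\|)\|u-u'\|.$$
Hence $\sigma(g)=(\Ad u_g^{(i)})_i$ is a unitary representation of $G$ in the algebra $\Q$ built from the matrix algebras $B(\mathcal H_i)$.

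{\it Step II.} By property (T), zero is not a limit point of the spectrum of $\sum_g|1-\sigma(g)|^2$, the sum being over the generators of $H$. Its spectral projection $p$ for $\{0\}$ thus belongs to $\Q$. In any unital representation of $\Q$, $p$ is the projection on the vectors fixed by $H$, and $p'=\sigma(t)p\sigma(t)^*$ is the projection on the vectors fixed by $H_1$. In particular, $p\leq p'$.

Put $V=\sigma(t)^*p'+1-p'$. Since $p'\sigma(t)(1-p')=\sigma(t)p(1-p')=0$, we have
$$V^*V=1,\qquad VV^*=1-(p'-p).$$
For a square matrix $V_i$, the matrices $V_i^*V_i$ and $V_iV_i^*$ have the same eigenvalues. So every isometry of $\Q$ is unitary, and $p=p'$.

{\it Step III.} Let $\Q$ act on the ultraproduct of the Hilbert spaces $\mathcal H_i$. As $z$ commutes with $H$, the vector $\zeta=(A^{(i)}_m)_i$ is fixed by $H$. So $\sigma(t)\zeta$ is fixed by $H_1$, hence by $H$ according to step II. Therefore
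$$\lim_\omega\|c(A^{(i)})\|_2=\|\sigma(\gamma t)\zeta-\sigma(t)\zeta\|=0,$$
a contradiction.
\end{pr}

\subsection{Approximations in moments}

\begin{propo}\label{bad}
There is a sequence of $m$-tuples $X^{(L)}$ of self-adjoint contractive matrices, of sizes tending to infinity, which converges in moments to a tuple $x^\flat$ of a tracial $W^*$-probability space, with the following properties.
\begin{itemize}
\item[(i)] The elements $U_g(x^\flat)$ form a unitary representation of $G$ which extends to $\B$. The first $m-1$ entries of $x^\flat$ are the real and imaginary parts of its generators, and $x^\flat_m$ commutes with $H$.
\item[(ii)] $c(x^\flat)^2=2$.
\end{itemize}
\end{propo}

\begin{pr}
Fix $L$. Let $\Omega$ be the disjoint union of the finite $H$-sets $H/H_l$, $l\in[L]$, and let $o_l\in\Omega$ be the coset $H_l$. Consider the Clifford algebra generated by anticommuting self-adjoint unitaries $\psi_o$, $o\in\Omega$, acting by left multiplication on its $L^2$-space $\mathcal H$ for the canonical trace. The group $H$ permutes the generators. This gives a unitary representation $\pi$ on $\mathcal H$ with $\pi(g)\psi_o\pi(g)^*=\psi_{go}$.

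On $\mathcal H^{\oplus L}$, let $S$ be the cyclic shift, $(Sy)_l=y_{l+1}$, and put
$$u_g=\bigoplus_{l=1}^L\pi(\phi^l(g))\quad(g\in H),\qquad Z=\bigoplus_{l=1}^L\psi_{o_l}.$$
The map $g\mapsto u_g$ is a representation of $H$. It commutes with $Z$, because $\phi^l(g)$ fixes $o_l$. The operators $Su_gS^*$ and $u_{\phi(g)}$ are block diagonal, and they agree on the blocks $l<L$. On such a block,
$$u_\gamma SZS^*u_\gamma^*-SZS^*=\psi_{\phi^l(\gamma)o_{l+1}}-\psi_{o_{l+1}}.$$
Since $\phi^l(\gamma)\notin H_{l+1}$, this is the difference of two distinct generators, and its square is $2$.

Let $X^{(L)}$ be obtained from $x$ by replacing the generators $g$ of $H$ by $u_g\otimes\lambda_L(g)$, $t$ by $S\otimes\lambda_L(t)$, and $z$ by $Z\otimes1$. Extract a subsequence which converges in moments. The last block has trace $1/L$, so (ii) and all the defining relations of $G$ hold in the limit. Thanks to the factor $\lambda_L$, every $g\neq e$ has trace zero in the limit. The limit representation therefore generates the reduced $C^*$-algebra of $G$, and extends to $\B$.
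\end{pr}

\section{Failure of the variational principle}
\subsection{Two block matrices}
We shall store $x$ in a few blocks of a large matrix. The size of all the other blocks will be governed by $c(x)$.

Fix $0<\eta<1$, and let $T_0=(F_0,\delta_0)$ be given by proposition \ref{obs}. Choose $0<\eps\leq\eta^2/12$ so small that every self-adjoint tuple $\tilde x$ of $\U$ with $\|\tilde x_j-x_j\|\leq7\eps$ for all $j$ satisfies
\begin{equation}\label{close}
\|P(\tilde x)\|\leq\|P(x)\|+\delta_0/2\quad(P\in F_0),\qquad\|c(\tilde x)^2-c(x)^2\|\leq\eta^2.
\end{equation}
Then choose an integer $k\geq\max\{m,8,3\log(1/\eps)\}$. Put $x_j=0$ for $j>m$, and $f=\min(1,|c(x)|)\in\U$. In $\M_k(\U)$, let
$$a=\diag\Big(\frac{j+s_j/4}k\Big)_{j\in[k]},$$
and let $b$ be the self-adjoint matrix with entries
\begin{equation}\label{entries}
\begin{aligned}
b_{jj}&=x_j+\eps s'_j&&(j\in[k]),\\
b_{1j}&=1+\eps w_{1j}&&(2\leq j\leq k),\\
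b_{ij}&=k^{-1/2}(\eta+f)w_{ij}&&(2\leq i<j\leq k).
\end{aligned}
\end{equation}
The unital $C^*$-algebra $\A$ generated by $a,b$ is quasidiagonal, by lemma \ref{qd}.

Choose smooth functions $h_j$, $j\in[k]$, equal to $1$ on $I_j=[\frac{j-1/3}k,\frac{j+1/3}k]$ and to $0$ on the other intervals $I_i$. The diagonal matrix units $p_j=h_j(a)$ belong to $\A$. As in \cite{BG}, they cut every element of $\A$ into blocks. We put
$$b^\circ=\sum_{i,j\geq2,\ i\neq j}p_ibp_j.$$

Let $u_1=p_1$ and $u_j=p_1bp_j$ for $j\geq2$. For $j\in[m]$, define $\tilde x_j=u_jbu_j^*\in p_1\A p_1$. Identifying this corner with a subalgebra of $\U$, we have $\|\tilde x_j-x_j\|\leq(1+\eps)^3-1\leq7\eps$, so that (\ref{close}) holds. Polynomials in $\tilde x$ are always evaluated in this corner.

\begin{lem}\label{mf}
Every matricial trace $\tau$ of $\A$ satisfies
$$\tau(p_j)=\frac1k,\qquad\tau(c(\tilde x)^2)\leq\frac{\eta^2}k,\qquad\tau((b-b^\circ)^2)\leq12,\qquad\tau((b^\circ)^2)\leq14\eta^2.$$
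\end{lem}

\begin{pr}
We have $u_j^*u_j\geq p_j/2$ and $u_ju_j^*\geq p_1/2$. So $p_j$ and $p_1$ are equivalent in $\A$, which gives the first equality. The element $b-b^\circ$ has at most $3k$ nonzero blocks, each of norm at most $2$, which gives the bound $12$.

Write $\tau=\tr_\omega\circ\theta$. Lift $\theta(p_1)$ to a sequence of projections, and $\theta(\tilde x)$ to a sequence of self-adjoint tuples in the corresponding corners. As $\theta$ is contractive, (\ref{close}) shows that these tuples pass the test $T_0$ for $\omega$-almost every index. Proposition \ref{obs}, applied in the corners, gives $k\tau(c(\tilde x)^2)\leq\eta^2$.

Let $2\leq i<j$ and $y=u_ibp_j$. Since $\|\eta+f\|\leq2$ and $f^2\leq c(x)^2$, we have, in the first corner,
\begin{align*}
k\,yy^*&\leq(1+\eps w_{1i})(\eta+f)^2(1+\eps w_{1i})^*\leq(\eta+f)^2+12\eps\\
&\leq3\eta^2+2c(x)^2\leq5\eta^2+2c(\tilde x)^2.
\end{align*}
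The two ends of this chain belong to $\A$, so $\tau(yy^*)\leq7\eta^2/k^2$. As $u_i^*u_i\geq p_i/2$, it follows that $\tau(p_jbp_ibp_j)\leq14\eta^2/k^2$. Summing over the blocks of $b^\circ$ gives the last bound.
\end{pr}

\subsection{The main theorem}

\begin{Th}\label{main}
For every $0<\eta<1$, the pair $(a,b)$ satisfies
$$-\infty<\ct(a,b)\leq\tfrac12\log\eta+6,\qquad\kappa(a,b)\geq-2.$$
The same inequalities hold for a pair which generates a residually finite dimensional $C^*$-algebra.
\end{Th}

\begin{pr}
{\it Step I. Upper bound on $\ct$.} We claim that, for some test $T$, every $(A,B)\in\Gamma^+(a,b;N,T)$ has the following properties. The spectrum of $A$ lies in $\bigcup_jI_j$, the projections $P_j=h_j(A)$ have trace at most $1.01/k$, and the matrix $B^\circ=\sum_{i,j\geq2,\,i\neq j}P_iBP_j$ satisfies
\begin{equation}\label{ell}
\|B^\circ\|_2^2\leq16\eta^2,\qquad\|B-B^\circ\|_2^2\leq16.
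\end{equation}
Otherwise, we get a sequence as in (\ref{seq}), hence a homomorphism $\theta$. It commutes with continuous functional calculus, and the spectrum of $a$ lies in the interior of $\bigcup_jI_j$. So lemma \ref{mf} shows that $\omega$-almost every term of the sequence has all these properties, a contradiction.

Fix $A$. The map $B\mapsto B^\circ$ is an orthogonal projection of $\M_N^{sa}$. Its kernel has dimension at most
$$N^2\Big(2\tr P_1+\sum_j(\tr P_j)^2\Big)\leq\frac{3.03}kN^2\leq\frac{N^2}2.$$
By (\ref{ell}), $B$ lies in the ellipsoid $\eta^{-2}\|B^\circ\|_2^2+\|B-B^\circ\|_2^2\leq32$. The volume of this ellipsoid is at most $\eta^{N^2/2}$ times that of the ball $\|B\|_2^2\leq32$. Moreover $\|A\|_2\leq3$. Fubini's theorem and (\ref{ball}) give
\begin{equation}\label{upper}
\limsup_Nv(\Gamma^+(a,b;N,T))\leq\tfrac12\log\eta+\tfrac12\log(64\pi e)+\tfrac12\log(18\pi e)\leq\tfrac12\log\eta+6.
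\end{equation}

{\it Step II. Lower bound on $\ct$.} Let $N=kq$, and let $E_N$ be the closed set of the pairs $(A,B)$ such that $\|P(A,B)\|\leq\|P(a,b)\|$ for every polynomial $P$. It is invariant under unitary conjugation.

We obtain a homomorphism $\U\to\M_q$ by sending $G$ to $1$, $z$ to $0$, and the $s_j,s'_j,w_{ij}$ to arbitrary contractions (self-adjoint for $s_j,s'_j$). It sends $f$ to $0$, and the image of $(a,b)$ lies in $E_N$. Let $(A^0,B^0)$ be this image when all the contractions are zero.

If $\|A-A^0\|\leq1/(4k)$, Weyl's inequalities show that $A=U(\bigoplus_j(j+S_j/4)/k)U^*$, for a unitary $U$ and self-adjoint contractions $S_j\in\M_q$. Put $r=\min(\eps,\eta/\sqrt k)$. If $\|U^*BU-B^0\|\leq r$, every block of $U^*BU$ has the form required by (\ref{entries}), so that $(A,B)\in E_N$. Thus, for $q$ large,
$$v(E_N)\geq\log\frac r{4k}-2.$$
Since $E_N$ passes every test for $\Gamma^+$, lemma \ref{plus} gives $\ct(a,b)>-\infty$.

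{\it Step III. Lower bound on $\kappa$.} Let $q$ be the size of $X^{(L)}$ in proposition \ref{bad}, and let $D=\diag(2i/q-1)_{i\in[q]}$. After an extraction, $(X^{(L)},D)$ converges in moments. Take independent $q\times q$ Gaussian matrices $S'_j$ (Hermitian) and $W_{ij}$ (with independent complex entries), all the entries having variance $1/(4q)$. By asymptotic freeness \cite{V91a,V98}, the whole family converges in moments, in probability, to elements of a tracial $W^*$-algebra $\mathcal N$. The limits of $S'_j$ and $W_{ij}$ are semicircular and circular elements of norm one.

By universality, there is a homomorphism $\U\to\mathcal N$ which sends $x$ to $x^\flat$, every $s_j$ to the limit of $D$, and $s'_j,w_{ij}$ to the limits of $S'_j,W_{ij}$ (the generators which do not occur in $a,b$ are sent to zero). It sends $f$ to $1$, because $c(x^\flat)^2=2$. Let $(a^\flat,b^\flat)$ be the image of $(a,b)$ in $\M_k(\mathcal N)$, and let $\tau^\flat$ be the corresponding trace of $\A$.

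Let $A_L,B_L\in\M_N^{sa}$, $N=kq$, be given by the formulas for $a,b$, with $X^{(L)},D,S'_j,W_{ij},1$ in place of $x,s_j,s'_j,w_{ij},f$. The pair $(A_L,B_L)$ converges in probability to the law of $(a^\flat,b^\flat)$. For $R$ large, $\|B_L\|\leq R$ with probability tending to one. The matrix $A_L$ is deterministic and diagonal, with increasing entries.

The real coordinates of $B_L$ are independent Gaussian variables. Those of the diagonal blocks and of the first row of blocks number at most $3N^2/k$, and have variance $\eps^2/(4q)\geq\eps^2/(4N)$. The others have variance $(1+\eta)^2/(4N)$. By (\ref{gauss}) and the choice of $k$, any set which contains a fixed unitary conjugate of $B_L$ with probability at least $1/2$ has
\begin{equation}\label{slice}
v\geq\tfrac12\log\frac\pi2+\frac3k\log\eps-o(1)\geq-1.
\end{equation}

Now fix $d,\xi$. Let $A\in\Gamma_R(a,\tau^\flat;N,d',\xi')$ be a microstate of $a$ alone, and write $A=U\Delta U^*$ with $\Delta$ diagonal and increasing. For uniformly bounded measures on the line, convergence of moments implies convergence of the quantile functions in $L^2$. So $\|\Delta-A_L\|_2$ is as small as we wish, uniformly in $A$, once $d'$ and $L$ are large and $\xi'$ is small. The pair $(A,UB_LU^*)$ then belongs to $\Gamma_R(a,b,\tau^\flat;N,d,\xi)$ with probability at least $1/2$. By (\ref{slice}) and Fubini's theorem,
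$$\chi(a,b;\tau^\flat)\geq\chi(a;\tau^\flat)-1.$$
Here we have used that, for one variable, any sequence of sizes computes $\chi$. The law of $a^\flat$ has a density bounded by $2$, so the double integral in (\ref{onevar}) is at least $2\int_{-1/4}^{1/4}\log|u|\,du=-1-\log4$. Hence $\chi(a;\tau^\flat)\geq-1$, and
\begin{equation}\label{lower}
\chi(a,b;\tau^\flat)\geq-2.
\end{equation}

{\it Step IV. Residual finite dimensionality.} Let $T=(F,\delta)$ be the test of step I. Let $(\hat a,\hat b)$ be the direct sum of a countable dense subset of $\bigcup_N\Gamma^+(a,b;N,(F,\delta/2))$. It generates a residually finite dimensional algebra.

As $\A$ is quasidiagonal, this union contains elements of $\Gt(a,b;N,T')$ for arbitrarily fine tests $T'$. So $\|P(\hat a,\hat b)\|\geq\|P(a,b)\|$ for every $P$, and $\A$ is a quotient of $C^*(\hat a,\hat b)$. With lemma \ref{plus}, this gives $\kappa(\hat a,\hat b)\geq\kappa(a,b)$ and $\ct(\hat a,\hat b)\geq\ct(a,b)$. On the other hand,
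$$\Gamma^+(\hat a,\hat b;N,(F,\delta/2))\subset\Gamma^+(a,b;N,T),$$
so (\ref{upper}) bounds $\ct(\hat a,\hat b)$ from above.
\end{pr}

\begin{rmq}\rm
The gap can be made arbitrarily large for every $n\geq2$. Add to $\A$, universally, $n-2$ self-adjoint contractions. The homotopy of lemma \ref{qd} shows that the new algebra is quasidiagonal. Each new variable ranges over the ball $\|\cdot\|_2\leq2$ in step I, over the operator norm unit ball in step II, and is an independent Gaussian matrix of variance $1/4$ in step III. The three bounds change by at most a constant times $n$.
\end{rmq}

\section{Consequences}
\subsection{The norm of a polynomial in Gaussian matrices}
Let $(G_1,G_2)$ have density $(N/2\pi)^{N^2}\exp(-\frac N2\Tr(A^2+B^2))$ on $(\M_N^{sa})^2$. The rate which free entropy assigns to the law of a pair $y$ is
$$I(y)=\tfrac12\tau(y_1^2+y_2^2)-\chi(y;\tau)+\log2\pi.$$

\begin{Th}\label{gue}
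For every $K$, there is a polynomial $P$ in two variables, with positive semidefinite values, such that for all $\lambda\in[1/4,1]$,
$$-\infty<\limsup_N\frac1{N^2}\log\Pb(\|P(G_1,G_2)\|\leq\lambda)\leq-K,$$
although $\inf\{I(y);\ \|P(y)\|\leq1/4\}\leq13$. Moreover, for every $\xi>0$,
$$\limsup_N\frac1{N^2}\log\Pb(\textrm{at most $\xi N$ eigenvalues of $P(G_1,G_2)$ exceed }1/2)\geq-13.$$
\end{Th}

\begin{pr}
Choose $\eta$ with $\frac12\log\eta+6\leq-K$, and let $T=(F,\delta)$ be the test of step I above. Put
\begin{equation}\label{pack}
P=\sum_{Q\in F}\left(\frac{Q^*Q}{(\|Q(a,b)\|+\delta)^2}\right)^\nu,
\end{equation}
with $\nu$ so large that $\|P(a,b)\|\leq1/4$. Each term is positive, so $\|P(A,B)\|\leq1$ implies $(A,B)\in\Gamma^+(a,b;N,T)$. The upper bound follows from (\ref{upper}) and from the bound $(N/2\pi)^{N^2}$ on the density. The $\limsup$ is finite because the bounded set $E_N$ of step II is contained in $\{\|P\|\leq1/4\}$.

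The pair $y=(a^\flat,b^\flat)$ satisfies $\|P(y)\|\leq1/4$ and $\tau^\flat(a^2+b^2)\leq4+13$. By (\ref{lower}), $I(y)\leq17/2+2+\log2\pi<13$. Sufficiently precise microstates of $y$ have at most $\xi N$ eigenvalues of $P$ above $1/2$, and $\tr(A^2+B^2)\leq18$. Integrating the density over them gives the last assertion.
\end{pr}

For a fixed law, the outliers may be altogether unavoidable.

\begin{cor}
There are a pair $y$ with finite free entropy and a polynomial $P$ such that $\|P(y)\|\leq1/4$, while $\|P(A,B)\|>1$ for every pair of self-adjoint matrices of any size. In particular, no sequence of microstates of $y$ converges strongly.
\end{cor}

\begin{pr}
Take $y=(a^\flat,b^\flat)$. Its entropy is finite by (\ref{lower}) and (\ref{ball}). Suppose that for every test $T$, $\Gamma^+(y;N,T)$ is nonempty for some $N$. Then $\A$ has a matricial trace $\tau$ which factors through $C^*(y)$. In this quotient, $c(\tilde x)^2\geq(2-\eta^2)p_1$, by (\ref{close}) and proposition \ref{bad}. So $\tau(c(\tilde x)^2)\geq1/k$, which contradicts lemma \ref{mf}. Hence some test is passed by no matrices, and we define $P$ as in (\ref{pack}), with $y$ in place of $(a,b)$.
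\end{pr}

\subsection{Dimensions}
Let $n_\infty(E,r)$ and $n_2(E,r)$ be the covering numbers of $E$ at scale $r$, for $\|\cdot\|$ and for $\|\cdot\|_2$. The topological free entropy dimension \cite{V02} and the free entropy dimension (in the form of \cite{Ju}) are
\begin{align*}
\delta_{\mathrm{top}}(a)&=\limsup_{r\to0}\ \inf_T\ \limsup_N\frac{\log n_\infty(\Gt(a;N,T),r)}{N^2|\log r|},\\
\delta_0(a;\tau)&=\limsup_{r\to0}\ \inf_{d,\xi}\ \limsup_N\frac{\log n_2(\Gamma_R(a,\tau;N,d,\xi),r)}{N^2|\log r|}.
\end{align*}

\begin{Th}
For every $k\geq\max\{m,8\}$, there is a quasidiagonal $C^*$-algebra generated by a self-adjoint pair $(a,b)$, with a trace $\tau$, such that
$$\delta_{\mathrm{top}}(a,b)\leq1+\frac4k,\qquad\delta_0(a,b;\tau)\geq2-\frac3k.$$
\end{Th}

\begin{pr}
Define $a,b$ as in section 3, but with $\eps=\eta=0$. The constants $C$ below may depend on $k$.

{\it Step I.} Now $\tilde x=x$, and proposition \ref{obs} can be applied with any accuracy. So the proof of lemma \ref{mf} gives $\tau(c(\tilde x)^2)=0$, and then $\tau((b^\circ)^2)=0$, for every matricial trace. Given $\xi>0$, a fine enough test thus forces the properties of step I of theorem \ref{main}, with $\|B^\circ\|_2\leq\xi$.

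The matrices $A$ which occur are covered by $(C/r)^{N^2}$ operator norm balls of radius $r$, centered at such matrices. If $A$ is in the ball of center $A'$, then $\|h_j(A)-h_j(A')\|\leq Cr$, the functions $h_j$ being smooth. So $B-B^\circ$ is within $Cr$ of a bounded subset of a subspace which depends only on $A'$ and has dimension at most $4N^2/k$. This subset is covered by $(C/r)^{4N^2/k}$ balls of radius $r$. Finally, $B^\circ$ is covered by lemma \ref{cover}. Letting $\xi\to0$ and then $r\to0$, we get the first inequality.

{\it Step II.} Take $\tau=\tau^\flat$, and argue as in step III of theorem \ref{main}. Add to $B_L$ an independent Gaussian matrix, supported by the diagonal blocks and the first row and column of blocks, whose coordinates have variance $r^2/N$. Its $\|\cdot\|_2$-norm is at most $r$ with probability tending to one. By (\ref{gauss}), the $r$-neighborhood of any microstate space of $(a,b)$ has $v\geq\frac3k\log r-C$ along the sequence of sizes considered. By (\ref{ball}), a ball of radius $2r$ in the space of pairs has $v\leq2\log r+C$. Comparing the two gives the second inequality.
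\end{pr}

\section{Homogeneous constraints}
Let $P_1,\ldots,P_J$ be homogeneous polynomials of positive degrees $d_1,\ldots,d_J$ in $n$ variables. Assume that a nonzero multiple of each indeterminate is among them. Put
$$\K_N=\{A\in(\M_N^{sa})^n;\ \forall j\in[J],\ \|P_j(A)\|\leq1\},$$
and let $\A$ be the universal unital $C^*$-algebra generated by a self-adjoint tuple $a$ with $\|P_j(a)\|\leq1$ for all $j$. The first step of the following proof is the lifting argument of Loring and Shulman \cite{LS}.

\begin{Th}
We have $\ct(a)=\kappa(a)=\limsup_Nv(\K_N)$.
\end{Th}

\begin{pr}
The homotopy $a\mapsto ua$, $u\in[0,1]$, shows that $\A$ is quasidiagonal, so lemma \ref{plus} applies. By universality, $\K_N\subset\Gamma^+(a;N,T)$ for every $T$. By homogeneity, $\Gamma^+(a;N,T)\subset(1+\delta)\K_N$ when $T=(F,\delta)$ and $F$ contains the $P_j$. So $\ct(a)=\limsup_Nv(\K_N)$. It remains to prove that $\chi(a;\tau)\leq\ct(a)$ for every trace $\tau$.

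{\it Step I.} Fix $R$ and $\xi>0$. We claim that all sufficiently precise microstates of $(a,\tau)$, with cutoff $R$, are within $\xi$ of $\K_N$ for $\|\cdot\|_2$.

Otherwise, there is a sequence $A=(A^{(i)})$ in $\prod_i\M_{N_i}$, bounded by $R$, which converges in moments to $(a,\tau)$ and stays at distance more than $\xi$ from $\K_{N_i}$. Let $\mathcal J$ be the ideal of the sequences which tend to zero for $\|\cdot\|_2$ along $\omega$. The trace of the quotient by $\mathcal J$ is faithful, so norms there are determined by moments. Hence the image of $P_j(A)$ has norm at most one.

Let $e$ run through a quasicentral approximate unit of $\mathcal J$ \cite[Chapter 1]{BO}, and put $A'=(1-e)^{1/2}A(1-e)^{1/2}$, which equals $A$ modulo $\mathcal J$. By homogeneity and quasicentrality, $\|P_j(A')-P_j(A)(1-e)^{d_j}\|$ tends to zero. The norm of $P_j(A)(1-e)^{d_j}$ tends to the quotient norm of $P_j(A)$. So, given $\xi'>0$, we can choose $e$ such that $\|P_j(A')\|\leq1+\xi'$ for all $j$. Then every term of $A'/(1+\xi')$ belongs to the corresponding $\K_{N_i}$. Its distance to $A^{(i)}$ has $\omega$-limit at most $R\xi'$ in each coordinate, a contradiction for $\xi'$ small.

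{\it Step II.} Fix a test $T$, and choose $r>0$ such that $\Gamma^+(a;N,T)$ contains the operator norm $r$-neighborhood of $\K_N$ for all $N$. By step I and lemma \ref{cover}, a sufficiently precise microstate space is covered by $\exp(C\xi^2N^2)$ translates of $\Gamma^+(a;N,T)$, where $C$ does not depend on $\xi$. Hence
$$\chi(a;\tau)\leq C\xi^2+\limsup_Nv(\Gamma^+(a;N,T)).$$
Let $\xi\to0$, and take the infimum over $T$.
\end{pr}

\subsubsection*{Question}
The trace $\tau^\flat$ which breaks the variational principle is not matricial. For a quasidiagonal algebra, is $\ct(a)$ always the supremum of $\chi(a;\tau)$ over the matricial traces? A negative answer would require a trace which has models converging in norm, but for which these models miss a part of the entropy.

\section*{Appendix: proof of lemma \ref{cover}}
Let $Y$ be in the set considered. At most $l=\lfloor4\xi^2N/r^2\rfloor$ eigenvalues of $Y$ exceed $r/2$ in absolute value. So $Y$ is within $r/2$ of a product $VW^*$, where $V,W$ are $N\times l$ matrices of norm at most $\sqrt R$.

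The $N\times l$ matrices form a normed space of real dimension $2Nl$. By comparison of volumes, its ball of radius $\sqrt R$ contains a net of mesh $r/(4\sqrt R)$ with at most $(1+8R/r)^{2Nl}$ points. Replacing $V,W$ by their nearest points $V',W'$ in this net moves the product by at most $r/2$. Thus $Y$ is within $r$ of $V'W'^*$, hence also of the real part of $V'W'^*$. The number of centers obtained is at most
$$(1+8R/r)^{4Nl}\leq\exp\big(16r^{-2}\log(1+8R/r)\,\xi^2N^2\big).$$

\end{document}
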